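\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{thmK}{Theorem \textnormal{(Laghi and Lyall \cite{LL}, Choi \cite{C})}}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\h}{\mathbf H_a}
\newcommand{\p}{\partial}
\newcommand{\A}{\alpha}
\newcommand{\B}{\beta}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\Tr}{\mathrm t}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[Strongly singular integrals and general quasi-norms]{Sharp $L^2$ estimates for strongly singular integrals associated to general quasi-norms on Heisenberg and two-step groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
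We find the exact range of $L^2$ boundedness, endpoint included, for the strongly singular convolution operator associated to an arbitrary smooth radial quasi-norm on the Heisenberg group. It is determined by the order of vanishing of a mixed Hessian determinant. We also find the exact range for generic non-radial quasi-norms on the first Heisenberg group, for the two quasi-norms of Laghi and Lyall for which it was unknown, and for the Kor\'anyi norm on every two-step group.
\end{abstract}
\maketitle

\setlength{\parskip}{4pt}

\section{Introduction}

For real $a\ne0$, let $\h^n$ be $\R^{2n}\times\R$ with the product
\[(x,t)\cdot(y,s)=(x+y,\,t+s-2a\,x^\Tr Jy),\qquad J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix},\]
and the dilations $(x,t)\mapsto(\delta x,\delta^2t)$. Its homogeneous dimension is $Q=2n+2$. By a \emph{quasi-norm} we mean a function $\rho$ which is homogeneous of degree one, and smooth and positive away from the origin. We study $Tf=f*K_{\A,\B}$, where
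\[K_{\A,\B}=\rho^{-Q-\A}e^{i\rho^{-\B}}\chi(\rho),\qquad\B>0,\]
and $\chi\in C_0^\infty(\R)$ equals $1$ near $0$. The distribution $K_{\A,\B}$ is the sum of its dyadic pieces.

The Euclidean theory is due to Hirschman \cite{Hi}, Wainger \cite{W} and Fefferman \cite{F}. On $\h^n$, Lyall \cite{L} proved $L^2$ boundedness for $\A\le n\B$ in the case of the Kor\'anyi norm. Laghi and Lyall \cite{LL} then compared three quasi-norms:
\begin{itemize}
\item[(i)] the Kor\'anyi norm $\rho_1=(|x|^4+t^2)^{1/4}$;
\item[(ii)] the quasi-norm $\rho_2$ whose unit sphere is $\{|x|^2+t^2=1\}$;
\item[(iii)] $\rho_3=(x_1^4+\dots+x_{2n}^4+t^2)^{1/4}$.
\end{itemize}
They also allow $\rho(bx,bt)$, which amounts to replacing $a$ by $a/b$. For $\rho_1$ the answer is known. Put $C_\B=\frac{\B+2}2\bigl(2\B+5+\sqrt{(2\B+5)^2-9}\bigr)$.

\begin{thmK}
Let $\rho=\rho_1$. Then $T$ is bounded on $L^2(\h^n)$ if and only if $\A\le\gamma\B$, where $\gamma=n+\frac12$, $n+\frac14$ or $n+\frac13$ according as $a^2<C_\B$, $a^2=C_\B$ or $a^2>C_\B$.
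\end{thmK}

The first case is the main theorem of \cite{LL}, and the other two are in \cite{C}. For $\rho_2$, boundedness was proved in \cite{LL} when $a^2\le1$ and $\A\le(n+\frac12)\B$. For $\rho_3$ it was shown there that the phase degenerates, and no range was obtained.

Let $X^\ell=(\nabla_x+2a(Jx)\p_t,\p_t)$ and $X^r=(\nabla_x-2a(Jx)\p_t,\p_t)$ be the left- and right-invariant frames, and set
\[\Phi=\rho^{-\B},\qquad\cD=\det\bigl(X_j^\ell X_k^r\Phi\bigr).\]
The method of \cite{LL} requires $\cD\ne0$, and that of \cite{C} allows zeros of order at most two. Our first result has no hypothesis on $\cD$. Throughout, $1/\infty=0$.

\begin{thm}\label{A}
Let $\rho$ be any quasi-norm on $\h^n$ which is radial in $x$. Let $k\in\{0,1,\dots,\infty\}$ be the largest order to which $\cD$ vanishes at a point other than the origin. Then $T$ is bounded on $L^2(\h^n)$ if and only if
\[\A\le\Bigl(n+\frac1{k+2}\Bigr)\B.\]
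\end{thm}

For example, if $\rho=(|x|^{2m}+t^m)^{1/2m}$ with $m\ge4$ even, the range is $\A\le(n+\frac1m)\B$ for every $a$. So Lyall's range $\A\le n\B$ is exactly the one common to all radial quasi-norms.

When $n=1$ we can dispense with symmetry. We attach a number $\delta(p)$ to each point $p\neq0$.

If $\Phi_t(p)\ne0$, there is a basis $e,e'$ of $\R^2\times\{0\}$ such that $\xi=e\cdot X^\ell\Phi$, $\eta=e'\cdot X^r\Phi$ and $\Phi_t$ are coordinates near $p$. Expand the restriction of $\cD$ to $\{\Phi_t=\Phi_t(p)\}$ in powers of $\xi-\xi(p)$ and $\eta-\eta(p)$. Let $\delta(p)\in[0,\infty]$ be the \emph{Newton distance} of this series, the least $\delta$ for which $(\delta,\delta)$ lies in its Newton polygon. Section \ref{secB} shows that such a basis exists and that the choice is immaterial.

If $\Phi_t(p)=0$ we call $p$ \emph{equatorial}. If $q\mapsto\Phi(q)-\nabla\Phi(p)\cdot q$ then has a critical point of type $A_\kappa$ at $p$, we put $\delta(p)=(\kappa-1)/2$.

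\begin{thm}\label{B}
Let $\rho$ be a quasi-norm on $\h^1$ whose equatorial points have type $A_1$, $A_2$ or $A_3$, and let $\delta=\sup_p\delta(p)$. Then $T$ is bounded on $L^2(\h^1)$ if and only if
\[\A\le\Bigl(1+\frac1{2\delta+2}\Bigr)\B.\]
\end{thm}

The type in question is that of the contact between the unit sphere and a vertical tangent plane. The hypothesis therefore holds whenever the sphere has nonzero curvature at such points. It also holds for a generic sphere, on which no other types of contact occur \cite{AGV}.

Next we complete the picture for the three quasi-norms above. Let
\[D_\B=\min_w\frac{\B+1+(\B+4)w-w^2}{4w\bigl(1-(\B+4)w-(\B+1)w^2\bigr)},\]
the minimum being over those $w>0$ for which the denominator is positive. Note that $D_\B>(\B+1)(\B+4)$.

\begin{thm}\label{C}
For all $n\ge1$, $a\ne0$ and $\B>0$, the operator $T$ is bounded on $L^2(\h^n)$ if and only if $\A\le\gamma\B$, where
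\begin{itemize}
\item[(i)] for $\rho_2$, $\gamma=n+\frac12$, $n+\frac14$ or $n+\frac13$ according as $a^2<D_\B$, $a^2=D_\B$ or $a^2>D_\B$;
\item[(ii)] for $\rho_3$, $\gamma=\frac n2+\frac34$.
\end{itemize}
\end{thm}

Finally, we extend the theorem of Laghi, Lyall and Choi to all groups of step two. Let $G=\R^{d_1}\times\R^{d_2}$, with $d_1,d_2\ge1$ and
\[(x,t)\cdot(y,s)=\bigl(x+y,\,t+s-2(x^\Tr J_iy)_{i=1}^{d_2}\bigr),\]
where the $J_i$ are arbitrary real skew-symmetric matrices. Put $d=d_1+d_2$ and $Q=d_1+2d_2$. Let $b_1(\omega),\dots,b_{d_1}(\omega)$ be the singular values of $J_\omega=\sum\omega_iJ_i$, and let $r=\max_{|\omega|=1}\dim\ker J_\omega$. Let $\kappa$ be the largest multiplicity of a zero $s>0$ of
\begin{equation}\label{kappa}
\frac s{(1+s^2)^\theta}-\sum_j\frac{c_j}{s^2+b_j(\omega)^2},\qquad\theta=\frac{\B+4}{2\B+4},
\end{equation}
over all $|\omega|=1$ and $c_j\ge0$.

\begin{thm}\label{D}
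Let $\rho=(|x|^4+|t|^2)^{1/4}$. Then $\kappa$ is finite, and $T$ is bounded on $L^2(G)$ if and only if
\[\A\le\min\Bigl\{\frac{d-1}2+\frac1{\kappa+1},\ \frac d2-\frac r4\Bigr\}\B.\]
The minimum equals $d/2$ if and only if $J_\omega$ is invertible and $\|J_\omega\|^2<C_\B$ for all $|\omega|=1$.
\end{thm}

We do not obtain a criterion for general non-radial quasi-norms when $n\ge2$, nor for more degenerate equatorial points when $n=1$.

\section{Reduction to dyadic estimates}

In this section $G$ is any of the groups above. Write $\|L\|$ for the norm of $f\mapsto f*L$ on $L^2(G)$. Call $\gamma$ \emph{admissible} if
\begin{equation}\label{adm}
\|\psi e^{i\lm\Phi}\|\le C_\psi\lm^{-\gamma},\qquad\lm\ge1,
\end{equation}
for all $\psi\in C_0^\infty(G\setminus\{0\})$. Call it \emph{admissible at $p$} if this holds for all $\psi$ supported in some neighborhood of $p$. By a partition of unity and dilation, $\gamma$ is admissible if and only if it is admissible at each point of the unit sphere.

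We need the following standard fact. It shows in particular that $\gamma$ is admissible at $p$ once \eqref{adm} holds for a single $\psi$ with $\psi(p)\neq0$.

\begin{lem}\label{mult}
There is an $N$ such that $\|\psi L\|\le C\|\psi\|_{C^N}\|L\|$ for all distributions $L$ and all smooth $\psi$ supported in a fixed compact set.
\end{lem}

\begin{proof}
Since $\psi L$ has compact support, left invariance allows us to assume that $f$ is supported in the unit ball. Let $\eta\in C_0^\infty$ equal $1$ there. By Fourier inversion, $\psi(q^{-1}p)\eta(q)$ is a superposition of functions $e^{i\xi\cdot p}e^{i\zeta\cdot q}$ with total mass $O(\|\psi\|_{C^N})$. Multiplying the kernel $L(q^{-1}p)$ by such a function does not change the operator norm.
\end{proof}

\begin{propn}\label{red}
$T$ is bounded on $L^2(G)$ if and only if $\A/\B$ is admissible.
\end{propn}

\begin{proof}
For small $\delta$, the $L^1$-normalized dilate of $K_{\A,\B}$ agrees on the support of $\psi$ with $\delta^{-\A}\rho^{-Q-\A}e^{i\delta^{-\B}\Phi}$. It has the same convolution norm as $K_{\A,\B}$. Lemma \ref{mult}, applied with $\psi\rho^{Q+\A}$, gives necessity.

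Sufficiency is the argument of \cite{L,LL}. Let $T_j$ be convolution with $K_j=\vartheta(2^j\rho)K_{\A,\B}$, where $\vartheta$ generates a dyadic partition of unity. By dilation and \eqref{adm}, the $T_j$ are uniformly bounded. The kernels of $T_j^*T_{j'}$ and $T_{j'}T_j^*$ are integrals of $K_{j'}$ against left or right translates of $\overline{K_j}$. Rescale so that $K_{j'}$ lives at unit scale. Its phase then has gradient of size $2^{j'\B}$, by Euler's identity, while the other phase has derivatives $O(2^{j\B})$. For $j'\ge j+C$, integration by parts bounds the $L^1$ norms of both kernels by $C_N2^{-Nj'}$. Now apply the Cotlar--Stein lemma.
\end{proof}

\section{Twisted convolution and oscillatory integrals}

An \emph{amplitude}, denoted by $w$, may depend on $\lm$ and other parameters, but has support in a fixed compact set and uniformly bounded derivatives. A quantity is \emph{negligible} if it is $O(\lm^{-N})$ for all $N$. Lower bounds are asserted for large $\lm$.

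\subsection{Twisted convolution}
For a Schwartz function $L$ let $L^\mu(x)=\int L(x,t)e^{-i\mu\cdot t}dt$. Let $\|g\|_\mu$ be the norm on $L^2(\R^{d_1})$ of
\[f\mapsto\int g(x-y)e^{2iy^\Tr J_\mu x}f(y)\,dy.\]
By Plancherel's theorem in $t$ and lower semicontinuity in $\mu$,
\begin{equation}\label{sup}
\|L\|=\sup_\mu\|L^\mu\|_\mu.
\end{equation}
In particular $\|L\|\ge|\widehat L(\xi,0)|$ for all $\xi$.

Put $\mu=\lm\tau$ and $b_j=b_j(\tau)$. Choose orthonormal coordinates $x=(z_1,z_2,\dots,x'')$ such that $J_\tau$ vanishes on $x''$ and equals $b^{(j)}J$ on $z_j\in\R^2$, with $b^{(j)}>0$. If $g$ is radial in each $z_j$, then $\|g\|_\mu$ is the supremum over $l_j\in\Z_{\ge0}$ and $\xi$ of the modulus of
\begin{equation}\label{lag}
\int g(x)e^{-i\xi\cdot x''}\prod_j\mathsf L_{l_j}(2\lm b^{(j)}|z_j|^2)\,e^{-\lm b^{(j)}|z_j|^2}dx,
\end{equation}
where the $\mathsf L_l$ are the Laguerre polynomials; see \cite{Th}. For $g=e^{-\zeta|x|^2}$ with $\operatorname{Re}\zeta>0$, the integral equals
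\begin{equation}\label{gauss}
\pi^{d_1/2}\,e^{-|\xi|^2/4\zeta}\prod_{j=1}^{d_1}(\zeta+\lm b_j)^{-1/2}\prod_j\Bigl(\frac{\zeta-\lm b^{(j)}}{\zeta+\lm b^{(j)}}\Bigr)^{l_j}.
\end{equation}
Instead of using Laguerre asymptotics as in \cite{L}, we expand in imaginary Gaussians. This is in the spirit of the subordination formula of M\"uller and Seeger \cite{MS}.

\begin{lem}\label{diag}
Let $L(x,t)=L_0(|x|^2,t)$ with $L_0$ Schwartz. If $J_\tau$ is singular, assume that $\widehat{L_0}(\cdot,\lm\tau)$ vanishes near $0$. Then $\|L^{\lm\tau}\|_{\lm\tau}$ is a constant multiple of the supremum of $|E|$, where
\[E=\lm^{1-d_1/2}\int\widehat{L_0}(\lm\sigma,\lm\tau)\prod_{j=1}^{d_1}(b_j-i\sigma)^{-1/2}e^{i\lm H(\sigma)}d\sigma,\]
\[H(\sigma)=\sum_j\frac{2l_j}\lm\arctan\frac\sigma{b^{(j)}}-\frac{|\xi|^2}{4\lm^2\sigma}.\]
\end{lem}

\begin{proof}
We have $L^{\lm\tau}(x)=\frac\lm{2\pi}\int\widehat{L_0}(\lm\sigma,\lm\tau)e^{i\lm\sigma|x|^2}d\sigma$. Multiply by $e^{-\eps|x|^2}$, apply \eqref{gauss} with $\zeta=\eps-i\lm\sigma$, and let $\eps\to0$.
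\end{proof}

Observe that
\begin{equation}\label{H}
H'(\sigma)=\sum_j\frac{c_j}{\sigma^2+b_j^2},\qquad c_j\ge0.
\end{equation}
For fixed $\tau$, every function of this form is obtained if the $l_j$ are allowed to be real. Rounding them to integers multiplies the integrand by a unimodular factor with bounded derivatives. Hence arbitrary $c_j\ge0$ may be used for lower bounds as well as upper bounds.

\subsection{Oscillatory integrals}
We say that a map $\Pi$ from $\R^N$ to $\R^N$ has \emph{multiplicity} $\kappa\in\{1,\dots,\infty\}$ at $z_0$ if the ring of formal power series at $z_0$, modulo the components of $\Pi-\Pi(z_0)$, is isomorphic to $\R[[s]]/(s^\kappa)$. Here $s^\infty=0$. This forces $\Pi'(z_0)$ to have corank at most one. A critical point of $\phi$ has type $A_\kappa$ when $\nabla\phi$ has multiplicity $\kappa$ there.

\begin{lem}\label{Ak}
Let $\phi$ depend smoothly on parameters, and suppose that for one value of them it has a critical point of type $A_\kappa$ at $z_0\in\R^N$. For nearby parameters, and $w$ supported near $z_0$,
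\[\Bigl|\int e^{i\lm\phi}w\,dz\Bigr|\lesssim\lm^{-\frac{N-1}2-\frac1{\kappa+1}}.\]
At the given value the reverse inequality holds if $\kappa<\infty$ and $|w(z_0)|\gtrsim1$.
\end{lem}

\begin{proof}
Use stationary phase in $N-1$ variables. If $\kappa<\infty$, the remaining phase has a critical point at which its first nonzero derivative has order $\kappa+1$. Apply van der Corput's lemma and the one-dimensional asymptotics \cite[Ch.~VIII]{S}.
\end{proof}

We also use Erd\'elyi's lemma \cite{E}. If $\phi-\phi(0)$ vanishes to exact order $m$ at $0$, and $w$ has small support with $|w(0)|\gtrsim1$, then
\begin{equation}\label{erd}
\Bigl|\int_0^\infty e^{i\lm\phi(v)}w(v)v^{\nu-1}dv\Bigr|\approx\lm^{-\nu/m},\qquad\nu>0.
\end{equation}

The next proposition collects known operator bounds.

\begin{propn}\label{known}
Let $\cT$ be the operator on $L^2(\R^N)$ with kernel $e^{i\lm\phi(x,y)}w(x,y)$, where $w$ is supported sufficiently near $(x_0,y_0)$.
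\begin{itemize}
\item[(i)] If $\phi_{xy}(x_0,y_0)$ has rank at least $R$, then $\|\cT\|\lesssim\lm^{-R/2}$.
\item[(ii)] If $\nabla_y\phi(\cdot,y_0)$ and $\nabla_x\phi(x_0,\cdot)$ both have multiplicity $\kappa\le3$, at $x_0$ and $y_0$ respectively, then $\|\cT\|\lesssim\lm^{-\frac{N-1}2-\frac1{\kappa+1}}$.
\item[(iii)] If $N=1$ and $\phi_{xy}$ has Newton distance $\delta$ at $(x_0,y_0)$, then $\|\cT\|\lesssim\lm^{-1/(2\delta+2)}$. The exponent cannot be improved if $|w(x_0,y_0)|\gtrsim1$.
\end{itemize}
\end{propn}

Part (i) is H\"ormander's theorem \cite{Ho}, with $N-R$ variables frozen. In (ii) both projections of the canonical relation have type $\kappa-1$; the case $\kappa=2$ is in \cite{PS} and the case $\kappa=3$ in \cite{GS}. Part (iii) is due to Phong and Stein \cite{PhS} for analytic phases, and to Rychkov \cite{R} and Greenblatt \cite{G} for smooth ones. The upper bounds pass from a fixed cutoff to amplitudes by Fourier expansion.

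Sharpness in (iii) is the usual example. For $-1<\delta'<\delta$, choose $e_1,e_2>0$ with $(\delta'+1)(e_1+e_2)=1$ and $e_1i+e_2j>\delta'(e_1+e_2)$ on the Newton polygon. On a $\lm^{-e_1}\times\lm^{-e_2}$ rectangle about $(x_0,y_0)$, the function $\lm\phi$ is then within $o(1)$ of a function of $x$ plus a function of $y$. So $\|\cT\|\gtrsim\lm^{-1/(2\delta'+2)}$.

For convolution on $\h^n$ the phase is $\Phi(q^{-1}p)$, and we may take $q$ near $0$. Up to diffeomorphisms, the two maps in (ii) are $X^r\Phi$ and $X^\ell\Phi$. As in \cite{C}, the chain rule shows that $(X_j^\ell X_k^r\Phi)$ equals, up to triangular factors of determinant one,
\begin{equation}\label{M}
M=\Phi''+2a\Phi_t\diag(J,0).
\end{equation}

\section{Proof of Theorem \ref{A}}

Write $\Phi=F(|x|^2,t)$. By Whitney's theorem on even functions, $F(u,t)$ extends smoothly across $u=0$ away from the origin. For $u\ge0$ it satisfies $uF_u+tF_t=-\frac\B2F\ne0$. Define
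\[\Pi=(\Pi_1,\Pi_2)=\bigl(u(F_u^2+a^2F_t^2),\,F_t\bigr),\]
and let $\cJ$ be its Jacobian determinant. In Section \ref{dets} we verify that
\begin{equation}\label{DJ}
\cD=4^n(F_u^2+a^2F_t^2)^{n-1}\cJ.
\end{equation}

\begin{lem}\label{order}
The map $\Pi$ has multiplicity $\kappa=1+\operatorname{ord}_{(x_0,t_0)}\cD$ at $(|x_0|^2,t_0)$.
\end{lem}

\begin{proof}
If $x_0=0$, then $\cJ=(F_u^2+a^2F_t^2)F_{tt}\ne0$ there, since $F(0,t)$ is a multiple of $|t|^{-\B/2}$ on each half-line.

Let $x_0\ne0$, so that $\cD$ and $\cJ$ vanish to the same order. The components of $\Pi$ are homogeneous in $(u,t)$ of degrees $-\B-1$ and $-\B/2-1$. By Euler's identity one of them, $\Pi_i$, is nonzero at the point. Together with the polar angle $s$, it forms a coordinate system. The other component has the form $|\Pi_i|^eg(s)$. Thus $\cJ$ is a nonvanishing multiple of $g'(s)$, and the quotient ring is $\R[[s-s_0]]/(g(s)-g(s_0))$.
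\end{proof}

Fix $(u_0,t_0)=(|x_0|^2,t_0)\ne0$. By Proposition \ref{red} and Lemma \ref{order}, it suffices to show that $n+\frac1{\kappa+1}$ is the largest exponent admissible at $(x_0,t_0)$.

Take $L_0=\psi_0e^{i\lm F}$, with $\psi_0$ supported near $(u_0,t_0)$ and nonzero there. Put $(\sigma_0,\tau_0)=\nabla F(u_0,t_0)\ne0$. We may multiply $\widehat{L_0}(\lm\sigma,\lm\tau)$ by a cutoff to a small neighborhood of $(\sigma_0,\tau_0)$. Indeed, by integration by parts, the discarded part of $L_0$ is negligible in every Schwartz seminorm. All the $b_j$ equal $|a\tau|$, so Lemma \ref{diag} gives
\[E=\lm^{1-n}\iiint e^{i\lm\phi}w\,du\,dt\,d\sigma,\qquad\phi=F(u,t)-\sigma u-\tau t+H(\sigma),\]
with $H'=c/(\sigma^2+a^2\tau^2)$ and $c\ge0$. Normalizing $H(\sigma_0)=0$ makes $\phi$ smooth in $(\tau,c)$. Its gradient is
\[\Bigl(F_u-\sigma,\ F_t-\tau,\ \frac c{\sigma^2+a^2\tau^2}-u\Bigr).\]
Let $c_0=\Pi_1(u_0,t_0)$. For $(\tau,c)=(\tau_0,c_0)$ the point $(u_0,t_0,\sigma_0)$ is critical. Eliminating $\sigma$ by the first component turns the other two into unit multiples of $\Pi_2-\tau_0$ and $\Pi_1-c_0$. So the critical point has type $A_\kappa$.

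For $c$ near $c_0$, Lemma \ref{Ak} gives $|E|\lesssim\lm^{-n-1/(\kappa+1)}$. For all other $c$, and sufficiently small supports, we have $|\phi_\sigma|\gtrsim1+c$ while the higher derivatives are $O(1+c)$. Then $E$ is negligible. By \eqref{sup}, this proves the upper bound. If $\kappa<\infty$, the lower bound follows from Lemma \ref{Ak} at $(\tau_0,c_0)$.

Suppose that $\kappa=\infty$ and that $\gamma$ is admissible at $(x_0,t_0)$. Replace $\psi_0$ by a nonnegative bump function of radius $\lm^{-\eps}$, with $\eps$ small. Lemma \ref{mult} gives $|E|\lesssim\lm^{C\eps-\gamma}$. On the other hand, in suitable coordinates $\phi$ is a constant plus $\pm z_1^2\pm z_2^2$ plus a flat function of $z_3$. The $z_3$-axis is tangent to the kernel of $\phi''$. This kernel is not the $\sigma$-axis, because $\phi_{u\sigma}=-1$. Hence the bump function cuts out an interval of length $\approx\lm^{-\eps}$ on the $z_3$-axis. Stationary phase in $(z_1,z_2)$ now gives $|E|\approx\lm^{-n-\eps}$. Letting $\eps\to0$ shows that $\gamma\le n$. \qed

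\section{Proof of Theorem \ref{B}}\label{secB}

We show that $1+\frac1{2\delta(p)+2}$ is the largest exponent admissible at $p$.

\subsection{Equatorial points}
Since $\Phi_t(p)=0$, the components of $X^\ell\Phi-X^\ell\Phi(p)$ generate the same ideal as those of $\nabla\Phi-\nabla\Phi(p)$. The same holds for $X^r\Phi$. Both maps therefore have multiplicity $\kappa\le3$, and Proposition \ref{known}(ii) gives the bound $\lm^{-1-1/(\kappa+1)}$. It is sharp, by Lemma \ref{Ak} and the inequality $\|L\|\ge|\widehat L(\lm\nabla_x\Phi(p),0)|$.

For the geometric description in the introduction, let $\rho(p)=1$ and $\ell(q)=-\nabla\Phi(p)\cdot q$. In polar coordinates $\Phi+\ell=\rho^{-\B}+\rho\,\ell(\omega)$. This is nondegenerate in $\rho$, with critical value $c\,\ell(\omega)^{\B/(\B+1)}$. So the type is that of $\ell$ restricted to the unit sphere.

\subsection{The remaining points}
Let $\tau_0=\Phi_t(p)\ne0$. We first find the basis $e,e'$. The Jacobian of $(X_1^\ell\Phi,X_2^r\Phi,\Phi_t)$ at $p$ is
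\begin{multline*}
\det\bigl(\Phi''+2a\tau_0\diag(B,0)\bigr)\\
=\det\Phi''+2a\tau_0\operatorname{tr}\bigl(\diag(B,0)\adj\Phi''\bigr)-4a^2\tau_0^2\Phi_{tt},
\end{multline*}
where $B=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. The action of $SL_2(\R)$ on $x$ is by automorphisms, and it replaces $B$ by an arbitrary symmetric matrix of determinant $-1$.

Suppose that the Jacobian vanished for all such $B$. Comparing $B$ with $-B$, we see that the upper $2\times2$ block of $\adj\Phi''$ vanishes and that $\det\Phi''=4a^2\tau_0^2\Phi_{tt}$. The first fact forces $\det\Phi''=0$, and so $\Phi_{tt}=0$. The diagonal entries of the block are then $-\Phi_{x_2t}^2$ and $-\Phi_{x_1t}^2$, so $\nabla\Phi_t(p)=0$. This contradicts Euler's identity for $\Phi_t$.

Thus a suitable basis exists. Given any such basis, we rescale $e'$ and apply an automorphism to make it the standard one. Now replace $t$ by $t-2ax_1x_2$. The last coordinate of the product becomes $t+s-4ax_1y_2$, and
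\[X_1^\ell=\p_1,\quad X_2^r=\p_2,\quad X_2^\ell=\p_2-4ax_1\p_t,\quad X_1^r=\p_1-4ax_2\p_t.\]
In the new coordinates $\nabla\Phi=(\xi,\eta,\tau)$ with $\tau=\Phi_t$, the matrix $\Phi''(p)$ is invertible, and
\begin{equation}\label{Dpol}
\cD=\det\Phi''\,\bigl(1-4a\tau\,((\Phi'')^{-1})_{12}\bigr).
\end{equation}

We have $\|L\|=\sup_{\mu\ne0}\|\pi_\mu(L)\|$, where
\[\pi_\mu(x,t)f(\eta)=e^{-i(\mu t+x_2\eta)}f(\eta-4a\mu x_1).\]
Write $f(\eta)=c|\mu|^{-1/2}\int e^{i\xi\eta/4a\mu}g(\xi)\,d\xi$, so that $g\mapsto f$ is unitary. Then $\pi_\mu(L)$ becomes the operator with kernel
\[c|\mu|^{-1/2}\,\widehat L(\xi,\eta,\mu)\,e^{i\xi\eta/4a\mu}.\]
Take $L=\psi e^{i\lm\Phi}$, with $\psi$ supported near $p$ and $\psi(p)\ne0$. Modulo a negligible Schwartz function, stationary phase gives $\widehat L(\lm\,\cdot)=\lm^{-3/2}e^{i\lm\Psi}w$. Here $\Psi$ is the critical value of the phase, $\Psi''=-(\Phi'')^{-1}$, and $|w(\nabla\Phi(p))|\approx1$. After rescaling, $\pi_{\lm\tau}(L)$ is $\lm^{-1}$ times a one-dimensional oscillatory integral operator with phase
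\[S(\xi,\eta,\tau)=\Psi(\xi,\eta,\tau)+\frac{\xi\eta}{4a\tau}.\]
By \eqref{Dpol}, $\cD=4a\tau\det\Phi''\,S_{\xi\eta}$. So $S_{\xi\eta}(\cdot,\cdot,\tau_0)$ has Newton distance $\delta(p)$.

The homogeneity of $\Phi$ gives
\[S(v^{\B+1}\xi,v^{\B+1}\eta,v^{\B+2}\tau)=v^\B S(\xi,\eta,\tau).\]
Every $\tau$ near $\tau_0$ can therefore be rescaled to $\tau_0$, and Proposition \ref{known}(iii) applies uniformly. It gives the asserted exponent and its sharpness. In particular $\delta(p)$ does not depend on the basis. \qed

\section{Proof of Theorem \ref{C}(ii) for $n\ge2$}\label{secC}

Let $V(x)=\sum x_i^4$ and $\varphi=V+t^2$. The matrix \eqref{M} is a nonvanishing multiple of
\begin{equation}\label{M3}
\varphi\,\diag\bigl(V''+4atJ,\,2\bigr)-\tfrac{\B+4}4\nabla\varphi\,\nabla\varphi^\Tr.
\end{equation}
The matrix $V''+4atJ$ splits into $2\times2$ blocks with determinants $16(9x_j^2x_{j+n}^2+a^2t^2)$. So \eqref{M3} has rank at least $2n$ when $t\ne0$. By Proposition \ref{known}(i) the exponent $n$ is admissible at such points, and $n>\frac n2+\frac34$.

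For necessity, take $\psi$ supported near $(e_1,0)$ and depending only on $x_1$, $t$ and $W=\sum_{i\ge2}x_i^4$. Stationary phase in $(x_1,t)$ turns $\widehat L(-\lm\B e_1,0)$ into
\[\lm^{-1}\int_0^\infty e^{i\lm\phi(W)}w(W)W^{\frac{2n-1}4-1}dW,\qquad\phi'(0)=-\B/4.\]
By \eqref{erd} this has size $\lm^{-(2n+3)/4}$.

It remains to prove the upper bound near a point $(x^0,0)$ with $V(x^0)=1$. For $\psi$ of small support, $L^{\lm\tau}$ is negligible unless $\tau$ is small. In that case stationary phase in $t$ gives
\[L^{\lm\tau}=\lm^{-1/2}e^{i\lm g}w,\qquad g=P_\tau(V),\]
where $P=P_\tau$ depends smoothly on $\tau$ and $P_0(V)=V^{-\B/4}$. On the support, $P'$ and $3P'+4VP''$ are bounded away from zero, since the latter equals $-(\B+1)P'$ when $\tau=0$. We must show that
\begin{equation}\label{goal}
\|e^{i\lm g}w\|_{\lm\tau}\lesssim\lm^{-(2n+1)/4}.
\end{equation}

\subsection{Decomposition into caps}
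We use caps of the kind familiar from \cite{BNW}. Partition each coordinate smoothly according to the unit intervals of $\lm^{1/4}x_i(1+\lm^{1/2}x_i^2)^{1/2}$. This gives $e^{i\lm g}w=\sum_{\nu\in\Z^{2n}}g_\nu$, with $g_\nu$ supported in a box $B_\nu$ on which
\[\lm^{1/2}x_i|x_i|=\nu_i+O(1).\]
The $i$th side of $B_\nu$ has length $\approx(\lm^{1/4}+\lm^{1/2}|x_i|)^{-1}$. Some $|x_i|$ is $\approx1$, so $|B_\nu|\lesssim\lm^{-(2n+1)/4}$. When $B_\nu$ is rescaled to a unit cube, the cutoff has bounded derivatives, and all derivatives of $\lm g$ of order at least two are bounded. In particular $\|\widehat{g_\nu}\|_1\lesssim1$.

Let $\cT_\nu$ be twisted convolution with $g_\nu$. Twisted convolution with an exponential $e^{i\xi\cdot x}$ is a rescaled Fourier transform composed with modulations, of norm $c(\lm|\tau|)^{-n}$. Hence
\begin{equation}\label{cap}
\|\cT_\nu\|\lesssim\min\bigl\{\lm^{-(2n+1)/4},\,(\lm|\tau|)^{-n}\bigr\}.
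\end{equation}

\begin{lem}\label{orth}
There is a constant $C$ such that, for every $N$,
\[\|\cT_\nu\cT_{\nu'}^*\|+\|\cT_\nu^*\cT_{\nu'}\|\lesssim\lm^{-(2n+1)/2}(1+|\nu-\nu'|)^{-N}\]
whenever $\bigl||\nu|-|\nu'|\bigr|\le1$ or $|\nu-\nu'|\ge C\lm^{1/2}\tau^2$.
\end{lem}

\begin{proof}
By \eqref{cap} we may assume that $|\nu-\nu'|$ is large. Both norms are bounded by expressions of the form
\begin{equation}\label{schur}
\int\Bigl|\int g_{\nu'}(v+h)\overline{g_\nu(v)}e^{\pm2ia\lm\tau v^\Tr Jh}dv\Bigr|\,dh.
\end{equation}
Put $v'=v+h$. The gradient of the inner phase is $\lm\Gamma$, where
\[\Gamma=\nabla g(v')-\nabla g(v)\pm2a\tau Jh.\]
The inner integral extends over a box whose $i$th side $\ell_i$ is the shorter of the $i$th sides of $B_\nu$ and $B_{\nu'}$. We claim that
\begin{equation}\label{claim}
\max_i\lm\ell_i|\Gamma_i|\gtrsim|\nu-\nu'|.
\end{equation}
Given this, rescaling and integration by parts bound \eqref{schur} by a multiple of $|B_\nu||B_{\nu'}||\nu-\nu'|^{-N}$, as required.

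Let $\Delta=\lm^{-1/2}|\nu-\nu'|$, which is small because the support is small. Let $D=V(v')-V(v)$. Then $\Delta^2\approx\sum h_i^2(v_i^2+v_i'^2)$, and consequently
\begin{gather*}
|h|\lesssim\Delta^{1/2},\qquad|h_i|/\ell_i\lesssim\lm^{1/2}\Delta,\qquad(\nabla V(v')-\nabla V(v))\cdot h\approx\Delta^2,\\
\nabla V(v)\cdot h=D+O(\Delta^2)=O(\Delta).
\end{gather*}
The twisting term is orthogonal to $h$, so
\[|\Gamma\cdot h|\ge c\Delta^2-C|D|\Delta.\]
Hence there is a $c_1>0$ such that $|D|\le c_1\Delta$ implies $|\Gamma\cdot h|\gtrsim\Delta^2$, and therefore \eqref{claim}. This covers the case $\bigl||\nu|-|\nu'|\bigr|\le1$. Indeed $\lm V=|\nu|^2+O(\lm^{1/2})$ on $B_\nu$, so in that case $D=O(\lm^{-1/2})$.

Suppose now that $|D|>c_1\Delta$ and $\Delta\ge C\tau^2$. Euler's identity for $V$ gives
\[\Gamma\cdot v'=(3P'+4VP'')D+O\bigl(\Delta^2+|\tau|\Delta^{1/2}\bigr).\]
For large $C$ we get $|\Gamma|\gtrsim\Delta$. Since $\ell_i\gtrsim\lm^{-1/2}$, this again yields \eqref{claim}.
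\end{proof}

\subsection{Summation}
If $|\tau|\le\lm^{-1/4}$, the conclusion of Lemma \ref{orth} holds for all pairs, and the Cotlar--Stein lemma gives \eqref{goal}.

Let $|\tau|>\lm^{-1/4}$, fix a small $\eps>0$, and put $\mathcal S_m=\sum_{m\le|\nu|<m+1}\cT_\nu$. Within one such shell, use \eqref{cap} when $|\nu-\nu'|\le\lm^\eps$ and Lemma \ref{orth} otherwise. The Cotlar--Stein lemma gives $\|\mathcal S_m\|\lesssim\lm^{2n\eps}(\lm|\tau|)^{-n}$. By Lemma \ref{orth}, $\mathcal S_m\mathcal S_{m'}^*$ and $\mathcal S_m^*\mathcal S_{m'}$ are negligible when $|m-m'|\ge\lm^{1/2+\eps}\tau^2$. A second application of the Cotlar--Stein lemma gives
\[\Bigl\|\sum_m\mathcal S_m\Bigr\|\lesssim\lm^{(2n+1)\eps}\lm^{1/2}\tau^2(\lm|\tau|)^{-n}\le\lm^{(2n+1)\eps-3n/4}.\]
Since $3n>2n+1$, this proves \eqref{goal}. \qed

\section{The determinant calculations}\label{dets}

\subsection{Radial quasi-norms}
To prove \eqref{DJ} we may take $x=\sqrt u\,e_1$. The matrix \eqref{M} then consists of $n-1$ blocks with determinant $4(F_u^2+a^2F_t^2)$, together with
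\[\begin{pmatrix}2F_u+4uF_{uu}&2aF_t&2\sqrt uF_{ut}\\-2aF_t&2F_u&0\\2\sqrt uF_{ut}&0&F_{tt}\end{pmatrix}.\]
The determinant of this block is
\[4\bigl[(F_u^2+a^2F_t^2)F_{tt}+2uF_u(F_{uu}F_{tt}-F_{ut}^2)\bigr]=4\cJ.\]

For $F=(u^m+t^m)^{-\B/2m}$ with $m$ even, differentiate the logarithms of $\Pi_2$ and of $\Pi_1/\Pi_2^2=u(u^{2m-2}+a^2t^{2m-2})t^{2-2m}$. One finds that $\cJ$ is a nonvanishing multiple of
\begin{multline*}
t^{m-2}\bigl[2(m-1)(\B+1)u^{3m-2}+(2m-1)(\B+2)u^{2m-2}t^m\\
-2(m-1)a^2u^mt^{2m-2}+(\B+2)a^2t^{3m-2}\bigr].
\end{multline*}
By Descartes' rule of signs, the zeros of the bracket have order at most two. So $k=m-2$ when $m\ge4$. For $m=2$ we recover the polynomial of \cite{LL}, and Theorem \ref{A} reduces to the results of \cite{LL,C}.

\subsection{Proof of Theorem \ref{C}(i)}
The function $\varphi=\rho_2^2$ satisfies $\varphi^2=u\varphi+t^2$. On the unit sphere $(u,t)=(1-s^2,s)$ we therefore have
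\[\Pi_1=\frac{\B^2}4\frac{(1-s^2)(1+4a^2s^2)}{(1+s^2)^2},\qquad\Pi_2=-\frac{\B s}{1+s^2}.\]
By homogeneity, $\cJ$ is a nonvanishing multiple of $2(\B+1)\Pi_1\Pi_2'-(\B+2)\Pi_2\Pi_1'$. With $w=s^2\in[0,1]$, this is a constant multiple of $(1+w)^{-4}f_2(w)$, where
\[f_2(w)=\B+1+(\B+4)w-w^2-4a^2w\bigl(1-(\B+4)w-(\B+1)w^2\bigr).\]
This cubic has positive leading coefficient and is positive at $0$ and $1$. It thus has a negative root, and at most two roots in $(0,1)$, counted with multiplicity. By the definition of $D_\B$, it has no root there if $a^2<D_\B$, a double root if $a^2=D_\B$, and two simple roots if $a^2>D_\B$. So $k=0$, $2$ or $1$ respectively, and Theorem \ref{A} applies. \qed

\subsection{Proof of Theorem \ref{C}(ii) for $n=1$}
Put $V=x_1^4+x_2^4$ and $U=x_1^2x_2^2$. The determinant of \eqref{M3} is $-16\varphi^2f_3$, where
\[f_3=6(\B+1)VU+9(\B+2)Ut^2-2a^2Vt^2+(\B+2)a^2t^4.\]
The equatorial points are those with $t=0$. They have type $A_1$ off the coordinate axes, since $f_3\ne0$ there. On the axes they have type $A_3$: at $(e_1,0)$, eliminating $x_1$ and $t$ as in Section \ref{secC} leaves $\phi(x_2^4)$ with $\phi'(0)\ne0$. By Theorem \ref{B}, it remains to show that $\delta(p)\le1$ when $t\ne0$.

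The surfaces $\{\Phi_t=\text{const}\}$ and $\{t=\pm1\}$ are transversal to the orbits of the dilations. The restrictions of $\cD$ to them therefore agree locally, up to a diffeomorphism and a nonvanishing factor. So let $t^2=1$ and consider a zero of $f_3$, necessarily with $x\neq0$. There are three cases.
\begin{itemize}
\item On the axes, $f_3=a^2(\B+2-2V)$ has nonzero radial derivative.
\item Off the axes and the diagonals, $(V,U)$ are coordinates and $\p_Uf_3>0$.
\item On the diagonals, $V$ and $Z=x_1^2-x_2^2$ are coordinates, and
\[f_3=q(V)-\bigl(3(\B+1)V+\tfrac92(\B+2)\bigr)Z^2,\]
where $q$ is quadratic with leading coefficient $3(\B+1)$.
\end{itemize}
Thus each zero is a regular point or a nondegenerate critical point. In any coordinates the Taylor series then contains $\xi$, or $\eta$, or $\xi\eta$, or both $\xi^2$ and $\eta^2$. In each case $(1,1)$ lies in the Newton polygon. \qed

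\section{Further comparisons: groups of step two}

We now prove Theorem \ref{D}.

\subsection{The number $\kappa$}
Put $v=s^2$, and write \eqref{kappa} as $g(v)-R(v)$ with $g=v^{1/2}(1+v)^{-\theta}$. A zero of multiplicity $m$ is a zero of multiplicity $m-1$ of $(\log(g/R))'$. This is a rational function, and it is nonzero because its residue at $0$ lies in $\frac12+\Z$. If $J_\omega$ has $N$ distinct singular values, its numerator has degree at most $2N$. So $\kappa\le2N+1$, with $N$ maximized over $\omega$.

The quantity $-vR'/R$ is an average of the numbers $v/(v+b_j^2)$. With $b=\|J_\omega\|$ we therefore have
\[v\Bigl(\log\frac gR\Bigr)'\ge\frac12-\frac{\theta v}{1+v}+\frac v{v+b^2},\]
with equality for a suitable choice of the $c_j$. The right side is a positive multiple of
\[2(\B+1)v^2+\bigl(3(\B+2)-2b^2\bigr)v+(\B+2)b^2,\]
which is positive for all $v>0$ exactly when $b^2<C_\B$. Scaling the $c_j$ makes $g=R$ at any prescribed point. Hence $\kappa=1$ if and only if $\|J_\omega\|^2<C_\B$ for all $|\omega|=1$. The last assertion of the theorem follows.

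\subsection{Frequencies away from $\sigma=0$}
Here $F(u,t)=|(u,t)|^{-\B/2}$, and $\nabla F$ is a diffeomorphism of $\R^{1+d_2}\setminus\{0\}$. For $L_0=\psi_0e^{i\lm F}$, stationary phase gives, modulo a negligible term,
\[\widehat{L_0}(\lm\sigma,\lm\tau)=\lm^{-(d_2+1)/2}e^{i\lm\Psi}w,\qquad\Psi=C_0(\sigma^2+|\tau|^2)^{1-\theta},\]
with $C_0>0$ and $w$ supported away from $0$. Inserting a cutoff in $\sigma$ and applying Lemma \ref{diag}, we are led to
\begin{gather*}
E=\lm^{-(d-1)/2}\int e^{i\lm\phi}\,w\prod_j(b_j-i\sigma)^{-1/2}d\sigma,\\
\phi'=\frac{C_1\sigma}{(\sigma^2+|\tau|^2)^\theta}+\sum_j\frac{c_j}{\sigma^2+b_j^2},\qquad C_1>0.
\end{gather*}

Consider first the region $|\sigma|\ge\delta_0$, for any fixed $\delta_0>0$. There are no zeros of $\phi'$ with $\sigma>0$. If $\tau\ne0$, the substitution $\sigma=-|\tau|s$ shows that the negative zeros have multiplicity at most $\kappa$. If $\tau=0$, they are simple. Large $c_j$ are handled by integration by parts. For bounded $c_j$, compactness and van der Corput's lemma give
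\[|E|\lesssim\lm^{-\frac{d-1}2-\frac1{\kappa+1}}.\]

This bound is attained. Choose $\omega$, the $c_j$ and $s$ realizing $\kappa$, and let $\psi_0$ be supported near $(\nabla F)^{-1}(-s,\omega)$, a point with $u>0$. Then apply Lemma \ref{Ak}.

If $r=0$, the same argument covers $\sigma$ near $0$. Indeed $\phi'(0)=0$ forces all $c_j=0$, and then $\phi''(0)\ne0$. This completes the proof when $r=0$.

\subsection{Frequencies near $\sigma=0$}
Let $r\ge1$ and $|\sigma|\le2\delta_0$. Then $|\tau|\approx1$, and all but $r$ of the $b_j$ are bounded below. We split smoothly into the piece $|\sigma|\lesssim\lm^{-1/2}$ and the dyadic pieces $|\sigma|\approx\delta\ge\lm^{-1/2}$.

Since $\Psi$ is even in $\sigma$, the first piece contributes $\lm^{-d_2/2}g(\lm^{1/2}|x|^2)$ to $L^{\lm\tau}$, with $g$ in a bounded set of Schwartz functions. Decompose $g$ into parts supported in $|v|\lesssim2^l$, and apply Fourier inversion to $e^{2^{-l}v}$ times each part. This gives
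\[g(v)=\sum_{l\ge0}\int e^{-(2^{-l}-iy)v}m_l(y)\,dy,\qquad\|m_l\|_1\lesssim2^{-Nl}.\]
By \eqref{gauss}, the piece has norm at most a multiple of
\[\lm^{-d_2/2}\sum_l2^{-Nl}(2^{-l}\lm^{1/2})^{-r/2}\lm^{-(d_1-r)/2}\lesssim\lm^{-d/2+r/4}.\]

In a dyadic piece put $\sigma=\delta s$ and $B_j=b_j/\delta$. Its contribution to $E$ is
\[\lm^{-(d-1)/2}\delta^{1-r/2}\int_{|s|\approx1}e^{i\lm\delta^2\tilde\phi}w\,ds,\qquad\tilde\phi'=\frac{C_1s}{(|\tau|^2+\delta^2s^2)^\theta}+\sum_je_j\frac{1+B_j^2}{s^2+B_j^2},\]
with $e_j\ge0$. We let $B_j$ range over the compact set $[0,\infty]$. Large $e_j$ are again handled by integration by parts.

At $\delta=0$, the function $\tilde\phi'$ is a nonzero linear function plus an even rational function of bounded degree. Its zeros therefore have bounded multiplicity. By compactness, for small $\delta_0$ the integral is $O((\lm\delta^2)^{-\eps})$ for some $\eps>0$.

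If $r=1$, we may take $\eps=\frac13$. Indeed $d_1$ is then odd, so one $B_j$ vanishes and the others tend to infinity with $1/\delta$. The limit of $\tilde\phi'$ is $C's+e+e's^{-2}$, whose zeros are at most double.

In all cases $1-\frac r2-2\eps<0$. The sum over $\delta$ is thus dominated by $\delta\approx\lm^{-1/2}$, and is $O(\lm^{-d/2+r/4})$. This proves sufficiency.

It remains to see that $\lm^{-d/2+r/4}$ is attained. Choose $t_0$ so that $\tau=\nabla_tF(0,t_0)$ has $\dim\ker J_\tau=r$, and let $\psi_0$ be supported near $(0,t_0)$. Stationary phase in $t$ gives
\[L^{\lm\tau}(x)=\lm^{-d_2/2}e^{i\lm\phi_0(|x|^2)}w(|x|^2),\]
with $\phi_0'(0)=0$ and $\phi_0''(0)=F_{uu}(0,t_0)\ne0$. In \eqref{lag} take $\xi=0$ and all $l_j=0$, and substitute $z=\lm^{-1/2}y$. The integral becomes a constant multiple of
\[\lm^{-(d-r)/2}\int_0^\infty e^{i\lm\phi_0(v)}\tilde w(v)v^{r/2-1}dv,\]
where
\[\tilde w(v)=\int e^{i\lm(\phi_0(v+|y|^2/\lm)-\phi_0(v))}w(v+|y|^2/\lm)\,e^{-\sum b^{(j)}|y_j|^2}dy.\]
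This is an amplitude, and $|\tilde w(0)|\approx1$ because $\phi_0'(0)=0$. By \eqref{erd} the result has size $\lm^{-d/2+r/4}$. \qed

\subsection{Examples}
On a group of Heisenberg type, normalized by $J_\omega^2=-a^2|\omega|^2I$ with $a^2<C_\B$, the range is $\A\le d\B/2$. When $r\ge2$ the second term in Theorem \ref{D} is always the smaller. On the free two-step group with $m\ge4$ generators we have $r=m-2$, so the range is $\A\le(\frac d2-\frac{m-2}4)\B$. For nonisotropic $\R^{2n+1}$, where $a=0$ and the Kor\'anyi phase was shown in \cite{LL} to degenerate, the range is $\A\le(n+1)\B/2$.

\end{document}
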